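\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{D_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MCK}{M^{\mathrm{CK}}}
\newcommand{\MF}{M^{\mathrm{F}}}
\newcommand{\Mmix}{M^{\mathrm{mix}}}

\title{Betting late:\\ a short proof of instance-optimal robust sequential testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

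\begin{document}
\maketitle

\begin{abstract}
For a total-variation ball on a finite alphabet, \citet{saha2026beyond} proved
that one efficiently computable test supermartingale can reject the ball
optimally in two limits: the Wald regime, where the level $\alpha$ vanishes,
and the Farrell regime, where the KL distance $\Gamma$ from the data
distribution to the null vanishes. Their proof builds a betting strategy for
each limit, bounds the tails of the two hitting times separately, and compares
$\Gamma$ with total variation. This paper obtains both limits from one
inequality. We use only their plug-in strategy, and release capital to it at
times $1,2,4,\ldots$. Capital released at time $m$ loses at most $(d-1)/m$ per
round to estimation on $d$ symbols, apart from a one-time cost with mean at most
$d-1$. Wald's identity then bounds the expected rejection time, and two choices
of $m$ give the two regimes. No concentration inequality, continuity argument or
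geometric comparison is needed. The regret and running-time guarantees are
retained, the full-support assumption on the alternative disappears, and the
Farrell bound becomes explicit.
\end{abstract}

\section{Introduction}

Consider i.i.d.\ observations $X_1,X_2,\ldots$ in $\{1,\ldots,d\}$, where
$d\geq2$, and let $\Delta_d$ denote the probability simplex. Fix
$P\in\Delta_d$ with positive coordinates and a radius
$0<\epsilon_0<1-\min_iP_i$. The robust null of \citet{huber1965robust} is
\[
    \cP_0=\{R\in\Delta_d:\TV(R,P)\leq\epsilon_0\},
\]
and every other distribution is an alternative. The difficulty of an
alternative $S$ is measured by
\[
    \Gamma(S)=\inf_{R\in\cP_0}\KL(S\|R),
\]
which is finite because $P\in\cP_0$ and positive by Pinsker's inequality.

The main theorem of \citet[Corollary~3.3, implemented in
Proposition~4.6]{saha2026beyond} says that a single power-one procedure, which
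knows nothing about $S$, can have a rejection time $\tau_\alpha$ satisfying both
\[
    \E_S\tau_\alpha\sim\frac{\log(1/\alpha)}{\Gamma(S)}
    \quad(\alpha\downarrow0),
    \qquad
    \E_S\tau_\alpha=O\!\left(\frac{\log\log(1/\Gamma(S))}{\Gamma(S)}\right)
    \quad(\Gamma(S)\downarrow0),
\]
together with logarithmic regret and $O(\log d)$ work per observation. These two
limits are called the Wald and Farrell regimes.

We give a short proof of this theorem. The idea is that a plug-in bettor pays
about $(d-1)/t$ in round $t$ for not knowing $S$. Over the roughly $1/\Gamma(S)$
rounds needed to reject, these payments add up to order $\log(1/\Gamma(S))$,
which is too much for the Farrell regime. An account that only watches the first
$d/\Gamma(S)$ or so rounds, and then bets, avoids most of them. We do not know
when to start, so we open an account at every power of two. The share of capital
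held by the right account produces the iterated logarithm.

\subsection{Background on test supermartingales and one-sided tests}

Let $(\cF_n)$ be the filtration generated by the observations. A \emph{test
supermartingale} is a nonnegative adapted process $M$ with $M_0=1$ that is a
supermartingale under i.i.d.\ sampling from each $R\in\cP_0$. Its rejection time
is
\[
    \tau_\alpha(M)=\inf\{n\geq1:M_n\geq1/\alpha\},\qquad\alpha\in(0,1).
\]
By Ville's inequality \citep{ville1939etude}, this time is finite with
probability at most $\alpha$ under every null. The process has \emph{power one}
at $S$ if $M_n\to\infty$ almost surely under $S$. We write
$\ell(x)=\log\log(e^e/x)$ for $0<x\leq1$. Empty products equal one, and $0^0=1$.

\subsection{Related work}

\paragraph{The robust testing theorem.}
\citet{saha2026beyond} average two processes. The first is a plug-in
``clipped-Kelly'' process, whose Wald optimality they derive from continuity of
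the optimal bet, concentration of the estimator, a burn-in period and Azuma's
inequality. The second learns an event from a pilot sample and bets on it for one
block. Its analysis needs further tail estimates and a comparison between
$\Gamma(S)$ and $(\TV(S,P)-\epsilon_0)^2$. We take from their paper the
clipped-Kelly bets, the weights on dyadic times and the search-tree
implementation, and we prove everything that we use about them.

\paragraph{Expected rejection times.}
The iterated-logarithm obstruction is due to \citet{farrell1964asymptotic}, and
\citet{robbins1974expected} analyzed plug-in tests of power one in parametric
families. \citet{agrawal2025stopping} give general lower bounds in both regimes,
and attain them jointly by combining two tests. Regret bounds have been
converted into Wald optimality by \citet{waudby2025universal} and, on finite
alphabets, by \citet{shekhar2025optimal}. Closest in spirit to our argument is
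that of \citet{orabona2026optimal}. For bounded scalar payoffs, he treats both
regimes with sharp constants by mixing constant bets under a prior concentrated
near zero, and his upper bound also passes from positive drift to expected time
by bounded stopping. We instead mix over the starting time of one adaptive bet,
which avoids integrating over a $d$-dimensional set of bets.

\paragraph{Mixtures over starting times.}
Such mixtures, and the recursion that updates them, come from change detection
\citep{shiryaev1963optimum}; \citet{lorden2005nonanticipating} combine them with
plug-in estimates. \citet{ramdas2026logoptimal} activates learners at dyadic
times, each with empty counts, to attain optimal growth rates. In our
construction it is essential that an account also learns from the data that
arrived before it opened.

\subsection{Contributions}

\begin{enumerate}[label=(\roman*)]
\item \textbf{One finite-sample inequality.}
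Theorem~\ref{thm:late} bounds the expected time that plug-in capital, released at
any sufficiently late time, needs to reach a given level. Its proof is one
application of Wald's identity to the estimate in Lemma~\ref{lem:laplace}.

\item \textbf{Both regimes as special cases.}
Theorem~\ref{thm:main} recovers every guarantee in Corollary~3.3 of
\citet{saha2026beyond}, with a simpler process as the witness. All parts allow
$S$ to have zero coordinates. The Farrell bound is explicit and does not depend
on $P$.

\item \textbf{The same computational cost.}
The process is obtained from the plug-in bets by one scalar recursion, so a
single search tree gives $O(\log d)$ updates.
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:adaptive} introduces the bets and two lemmas about them.
Section~\ref{sec:both} states the inequality and the main theorem,
Section~\ref{sec:dynamic} treats computation, and Section~\ref{sec:discussion}
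comments on scope. The proofs are in Appendix~\ref{app:proofs}. The supplementary
Appendix~\ref{app:average}, on which nothing else depends, verifies the theorem
also for the particular average used by \citet{saha2026beyond}.

\section{Adaptive clipped-Kelly bets}
\label{sec:adaptive}

\subsection{The pointwise bet}

A bettor who believes $U$ uses the likelihood ratio of $U$ to its reverse
information projection on the null. The validity of this bet is well known
\citep{grunwald2024safe,larsson2025numeraire}. Its explicit clipped form plays no
role until Section~\ref{sec:dynamic}.

\begin{lemma}[Validity and boundedness]\label{lem:bet}
Let $U\in\Delta_d$ have full support. Then $\KL(U\|\cdot)$ has a unique minimizer
$R_U$ on $\cP_0$, and $R_U$ has full support. The ratio $E_U=U/R_U$ satisfies
\[
    \sum_iR_iE_U(i)\leq1\quad\text{for all }R\in\cP_0,
    \qquad
    \max_iE_U(i)\leq1/\epsilon_0.
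\]
\end{lemma}

\subsection{The cost of learning after time $m$}

Let $N_i(t)$ count the occurrences of $i$ among $X_1,\ldots,X_t$. Before seeing
$X_t$, form the Laplace estimate, its projection and the resulting bet:
\begin{equation}\label{eq:plugin}
    U_t(i)=\frac{N_i(t-1)+1}{t+d-1},
    \qquad R_t=R_{U_t},
    \qquad E_t=\frac{U_t}{R_t}.
\end{equation}
The clipped-Kelly process of \citet{saha2026beyond} is
$\MCK_n=\prod_{t=1}^nE_t(X_t)$.

The next lemma compares the estimates $U_t$ with the truth on any interval of
time. It telescopes the maximum likelihood, a standard technique in universal
coding; see \citet{willems1995context} for a related induction. What matters here
is that the telescoping can begin at any time $m$ for a price whose mean does not
grow with $m$.

\begin{lemma}[Learning cost on an interval]\label{lem:laplace}
Let the observations be i.i.d.\ from $S\in\Delta_d$, and fix $m\geq1$. There is a
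random variable $D_m\geq0$, with $D_1=0$ and $\E_SD_m\leq d-1$, such that almost
surely, for all $n\geq m$,
\begin{equation}\label{eq:laplace}
    \sum_{t=m}^n\log\frac{S(X_t)}{U_t(X_t)}
    \leq D_m+\sum_{t=m}^n\log\Bigl(1+\frac{d-1}{t}\Bigr).
\end{equation}
\end{lemma}

\section{One e-process for the Wald and Farrell regimes}
\label{sec:both}

\subsection{An account that starts late}

For an integer $m\geq1$ and a level $B>0$, define
\[
    T(m,B)=\inf\Bigl\{n\geq m:\sum_{t=m}^n\log E_t(X_t)\geq B\Bigr\}.
\]
The bets $E_t$ are still computed from the entire past.

\begin{theorem}[Expected hitting time after a late start]\label{thm:late}
If $S\notin\cP_0$ and $m>(d-1)/\Gamma(S)$, then
\begin{equation}\label{eq:late}
    \E_ST(m,B)\leq m+\frac{B+\log(1/\epsilon_0)+d-1}{\Gamma(S)-(d-1)/m}.
\end{equation}
\end{theorem}

The denominator is the oracle growth rate less the learning cost per round. The
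numerator is the target, plus the overshoot, plus the one-time cost from
Lemma~\ref{lem:laplace}.

\subsection{Mixing over the starting time}

Give capital $w_j=1/[(j+1)(j+2)]$ to an account that begins betting at time
$2^j$. These weights sum to one, and the total wealth is
\begin{equation}\label{eq:process}
    M_n=\sum_{j=0}^\infty w_j\prod_{t=2^j}^nE_t(X_t).
\end{equation}
This process does not involve $\alpha$.

\begin{theorem}[Simultaneous Wald and Farrell optimality]\label{thm:main}
The process $M$ is a test supermartingale for $\cP_0$. For every
$S\in\Delta_d\setminus\cP_0$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item \emph{Wald regime.} As $\alpha\downarrow0$,
\[
    \E_S\tau_\alpha(M)\sim\frac{\log(1/\alpha)}{\Gamma(S)}.
\]
\item \emph{Farrell regime.} If $\Gamma(S)\leq1$, then for all $\alpha\in(0,1)$,
\[
    \E_S\tau_\alpha(M)\leq
    \frac{8d+2\log(1/\epsilon_0)+2\log(1/\alpha)+4\ell(\Gamma(S))}{\Gamma(S)}.
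\]
\item \emph{Regret.} For all $n\geq1$,
\[
    0\leq n\Gamma(S)-\E_S\log M_n\leq\log\binom{n+d-1}{d-1}+\log2.
\]
\item \emph{Power one.} $M_n\to\infty$ almost surely under $S$.
\end{enumerate}
\end{theorem}

For (a), we apply \eqref{eq:late} with $m$ fixed and large. For (b), we apply it
with $m$ close to $2d/\Gamma(S)$. Since $d\geq2$, part (b) gives the bound
$C\,[d+\log(1/\alpha)+\ell(\Gamma(S))]/\Gamma(S)$ of \citet{saha2026beyond} with
$C=8+\log(1/\epsilon_0)$.

\begin{remark}[The sense of optimality]
The following known lower bounds are not used in any proof. Every level-$\alpha$
power-one test has $\E_S\tau\geq\log(1/\alpha)/\Gamma(S)$
\citep[Theorem~3.1]{agrawal2025stopping}. If $\alpha<1/2$, it also has
$\limsup_k\Gamma(S_k)\E_{S_k}\tau/\ell(\Gamma(S_k))>0$ along any alternatives
$S_k$ that share a KL projection on the null and satisfy
$\Gamma(S_k)=ce^{-2k-1}$ for some $c\in(0,1]$
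\citep[Theorem~3.2]{agrawal2025stopping}.

As \citet{saha2026beyond} observe, such sequences exist here. Choose $i$ with
$q=P_i+\epsilon_0<1$, and let $S^s$ put mass $s$ on $i$ and the rest in
proportion to $P$. Then $S^q\in\cP_0$, and every null has $R_i\leq q$. For $s>q$,
data processing therefore gives $\Gamma(S^s)=\KL(S^s\|S^q)$, which decreases
continuously to zero as $s\downarrow q$.
\end{remark}

\section{Exact $O(\log d)$ implementation}
\label{sec:dynamic}

Let $A_n$ be the wealth of the accounts that have opened by time $n$. They all
place the same bet, so $A_0=0$ and, for $n\geq1$,
\begin{equation}\label{eq:recursion}
    A_n=\Bigl(A_{n-1}+\sum_jw_j\one\{n=2^j\}\Bigr)E_n(X_n),
    \qquad
    M_n=A_n+\frac1{\lfloor\log_2n\rfloor+2}.
\end{equation}
Computing $M$ thus costs only a constant amount per round beyond computing
$E_n(X_n)$. For the latter we use the method of \citet{saha2026beyond}, and we
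count exact arithmetic operations at unit cost, as they do.

\begin{proposition}[Cost of an update]\label{prop:dynamic}
After $O(d\log d)$ preprocessing, $M_n$ can be updated exactly in $O(\log d)$
worst-case time per observation, using $O(d)$ memory.
\end{proposition}

\section{Discussion}
\label{sec:discussion}

The two regimes do not require two betting strategies: they differ only in how
long the bettor should wait. The proof also uses very little about total
variation. Theorems~\ref{thm:late} and~\ref{thm:main} hold, with the same proofs,
for every compact convex null in $\Delta_d$ that contains a full-support law,
once $\epsilon_0$ is replaced by $\min_i\max_{R\in\cP_0}R_i$. Only
Proposition~\ref{prop:dynamic} relies on the shape of the ball. We have not
optimized the constants in Theorem~\ref{thm:main}(b), and we make no claim for
infinite alphabets.

\begin{thebibliography}{99}

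\bibitem[Agrawal et~al.(2025)]{agrawal2025stopping}
Agrawal, S., Ram, A., and Ramdas, A. (2025).
On stopping times of power-one sequential tests: tight lower and upper bounds.
arXiv:2504.19952.

\bibitem[Cormen et~al.(2009)]{cormen2009introduction}
Cormen, T.~H., Leiserson, C.~E., Rivest, R.~L., and Stein, C. (2009).
\emph{Introduction to Algorithms}, 3rd edition. MIT Press.

\bibitem[Farrell(1964)]{farrell1964asymptotic}
Farrell, R.~H. (1964).
Asymptotic behavior of expected sample size in certain one sided tests.
\emph{Annals of Mathematical Statistics}, 35:36--72.

\bibitem[Gr\"unwald et~al.(2024)]{grunwald2024safe}
Gr\"unwald, P., de~Heide, R., and Koolen, W.~M. (2024).
Safe testing.
\emph{Journal of the Royal Statistical Society, Series B}, 86:1091--1128.

\bibitem[Huber(1965)]{huber1965robust}
Huber, P.~J. (1965).
A robust version of the probability ratio test.
\emph{Annals of Mathematical Statistics}, 36:1753--1758.

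\bibitem[Larsson et~al.(2025)]{larsson2025numeraire}
Larsson, M., Ramdas, A., and Ruf, J. (2025).
The numeraire e-variable and reverse information projection.
\emph{Annals of Statistics}, 53.

\bibitem[Lorden and Pollak(2005)]{lorden2005nonanticipating}
Lorden, G. and Pollak, M. (2005).
Nonanticipating estimation applied to sequential analysis and changepoint
detection.
\emph{Annals of Statistics}, 33:1422--1454.

\bibitem[Orabona(2026)]{orabona2026optimal}
Orabona, F. (2026).
Optimal priors for betting tests with bounded payoffs: an exact expected-time
characterization.
arXiv:2610.25821.

\bibitem[Ramdas(2026)]{ramdas2026logoptimal}
Ramdas, A. (2026).
Log-optimal two-sample testing by betting.
arXiv:2611.19062.

\bibitem[Robbins and Siegmund(1974)]{robbins1974expected}
Robbins, H. and Siegmund, D. (1974).
The expected sample size of some tests of power one.
\emph{Annals of Statistics}, 2:415--436.

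\bibitem[Saha and Ramdas(2026)]{saha2026beyond}
Saha, A. and Ramdas, A. (2026).
Beyond least-favorable distribution pairs: asymptotically instance-optimal robust
hypothesis testing.
arXiv:2611.02130.

\bibitem[Shekhar(2025)]{shekhar2025optimal}
Shekhar, S. (2025).
Optimal anytime-valid tests for composite nulls.
arXiv:2512.20039.

\bibitem[Shiryaev(1963)]{shiryaev1963optimum}
Shiryaev, A.~N. (1963).
On optimum methods in quickest detection problems.
\emph{Theory of Probability and Its Applications}, 8:22--46.

\bibitem[Ville(1939)]{ville1939etude}
Ville, J. (1939).
\emph{\'Etude critique de la notion de collectif}. Gauthier-Villars.

\bibitem[Waudby-Smith et~al.(2025)]{waudby2025universal}
Waudby-Smith, I., Sandoval, R.~J., and Jordan, M.~I. (2025).
Universal log-optimality for general classes of e-processes and sequential
hypothesis tests.
arXiv:2504.02818.

\bibitem[Willems et~al.(1995)]{willems1995context}
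Willems, F.~M.~J., Shtarkov, Y.~M., and Tjalkens, T.~J. (1995).
The context-tree weighting method: basic properties.
\emph{IEEE Transactions on Information Theory}, 41:653--664.

\end{thebibliography}

\appendix

\section{Omitted proofs}
\label{app:proofs}

\subsection{Omitted proofs from Section~\ref{sec:adaptive}}

\begin{proof}[Proof of Lemma~\ref{lem:bet}]
The function $\KL(U\|\cdot)$ is lower semicontinuous, is finite exactly at
full-support laws such as $P$, and is strictly convex there. Since $\cP_0$ is
compact and convex, it has a unique minimizer, which has full support. The
derivative at $R_U$ along the segment towards $R\in\cP_0$ equals
$1-\sum_iR_iE_U(i)$ and must be nonnegative. Applying this to the null
$R=(1-\epsilon_0)P+\epsilon_0\delta_i$ gives $\epsilon_0E_U(i)\leq1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
Let $L_t=t^{-t}\prod_iN_i(t)^{N_i(t)}$ be the maximum likelihood of
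$X_1,\ldots,X_t$ over $\Delta_d$, with $L_0=1$. The sequence $\phi(0)=1$,
$\phi(k)=(1+1/k)^k$ is increasing. With $k=N_{X_t}(t-1)\leq t-1$, we get
\[
    \frac{L_t}{L_{t-1}}
    =\frac{(k+1)\,\phi(k)}{t\,\phi(t-1)}
    \leq\frac{k+1}{t}
    =\Bigl(1+\frac{d-1}{t}\Bigr)U_t(X_t).
\]
Multiply over $t=m,\ldots,n$ and use $L_n\geq\prod_{t\leq n}S(X_t)$. This gives
\eqref{eq:laplace} with
\[
    D_m=\log\frac{L_{m-1}}{\prod_{t<m}S(X_t)}\geq0.
\]
Clearly $D_1=0$. For $r=m-1\geq1$, we have $D_m=r\KL(N(r)/r\,\|\,S)$. Bounding KL
by the $\chi^2$ divergence yields
\[
    \E_SD_m\leq\sum_{i:S_i>0}\frac{\operatorname{Var}_SN_i(r)}{rS_i}
    =\sum_{i:S_i>0}(1-S_i)\leq d-1.\qedhere
\]
\end{proof}

\subsection{Omitted proofs from Section~\ref{sec:both}}

Fix $S\notin\cP_0$, abbreviate $\Gamma=\Gamma(S)$, and put
\begin{equation}\label{eq:split}
    Y_t=\log\frac{S(X_t)}{R_t(X_t)}
       =\log E_t(X_t)+\log\frac{S(X_t)}{U_t(X_t)}.
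\end{equation}
Under $S$, each $Y_t$ almost surely takes one of finitely many real values. Since
$R_t$ is a null distribution determined by the past,
\begin{equation}\label{eq:drift}
    \E_S[Y_t\mid\cF_{t-1}]=\KL(S\|R_t)\geq\Gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:late}]
Fix $n\geq m$, let $\sigma=T(m,B)\wedge n$, and let $K=\sigma-m+1$ be the number
of bets placed. The log wealth of the account is below $B$ before the last of
these bets, and that bet adds at most $\log(1/\epsilon_0)$. Hence
\eqref{eq:split} and Lemma~\ref{lem:laplace} give
\[
    \sum_{t=m}^{\sigma}Y_t\leq B+\log(1/\epsilon_0)+D_m+\frac{d-1}{m}K.
\]
Because $\{\sigma\geq t\}\in\cF_{t-1}$, \eqref{eq:drift} shows that the left side
has mean at least $\Gamma\,\E_SK$. Therefore
\[
    \Bigl(\Gamma-\frac{d-1}{m}\Bigr)\E_SK\leq B+\log(1/\epsilon_0)+d-1.
\]
Let $n\to\infty$ and apply monotone convergence.
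\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:bet}, each product in \eqref{eq:process} is a test
supermartingale, and so is their convex combination $M$. The process $M$ reaches
$1/\alpha$ no later than its $j$th term does. Hence, whenever
$2^j>(d-1)/\Gamma$, Theorem~\ref{thm:late} gives
\begin{equation}\label{eq:master}
    \E_S\tau_\alpha(M)\leq2^j+
    \frac{\log(1/\alpha)+2\log(j+2)+\log(1/\epsilon_0)+d}{\Gamma-(d-1)2^{-j}}.
\end{equation}

\emph{Upper bound in (a).} Divide \eqref{eq:master} by $\log(1/\alpha)$, let
$\alpha\downarrow0$, and then let $j\to\infty$.

\emph{Part (b).} Choose $j$ with $2d/\Gamma\leq2^j<4d/\Gamma$. The denominator in
\eqref{eq:master} is then at least $\Gamma/2$, and
$j+2\leq\log_2(16d/\Gamma)\leq d\log(e^e/\Gamma)$. Thus
\[
    \Gamma\,\E_S\tau_\alpha(M)
    \leq4d+2\bigl[\log(1/\alpha)+2\log d+2\ell(\Gamma)+\log(1/\epsilon_0)+d\bigr],
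\]
and $4\log d\leq2d$ finishes the bound.

\emph{Upper bound in (c), and part (d).} The term $j=0$ shows that
$M_n\geq\MCK_n/2$. By \eqref{eq:split} and Lemma~\ref{lem:laplace} with $m=1$,
\begin{equation}\label{eq:growth}
    \log M_n\geq\sum_{t=1}^nY_t-\log\binom{n+d-1}{d-1}-\log2.
\end{equation}
Taking expectations and using \eqref{eq:drift} bounds the regret. Next,
$R_t(i)\geq\epsilon_0U_t(i)\geq\epsilon_0/(t+d)$, so $|Y_t|=O(\log(t+1))$ with a
nonrandom constant. The centered variables $\xi_t=Y_t-\E_S[Y_t\mid\cF_{t-1}]$
therefore satisfy $\sum_t\E_S\xi_t^2/t^2<\infty$, and their averages tend to zero
by the martingale strong law. Now \eqref{eq:drift} and \eqref{eq:growth} give
$\liminf_nn^{-1}\log M_n\geq\Gamma>0$ almost surely.

\emph{Lower bounds in (a) and (c).} This is Wald's change of measure. Let
$\sigma$ be a stopping time with $\E_S\sigma<\infty$. Take $R\in\cP_0$ with
$\KL(S\|R)<\infty$, and set $\Lambda_n=\prod_{t\leq n}R(X_t)/S(X_t)$. Optional
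stopping under $R$ gives
$\E_S[M_\sigma\Lambda_\sigma]\leq\E_R[M_\sigma\one\{\sigma<\infty\}]\leq1$. From
$\log x\leq x-1$ and Wald's identity,
\[
    \E_S\log M_\sigma
    \leq\E_S[M_\sigma\Lambda_\sigma-1-\log\Lambda_\sigma]
    \leq\KL(S\|R)\,\E_S\sigma.
\]
Minimize over $R$. The choice $\sigma=n$ completes (c). The choice
$\sigma=\tau_\alpha(M)$, which has finite mean by \eqref{eq:master}, gives
$\log(1/\alpha)\leq\Gamma\,\E_S\tau_\alpha(M)$ and completes (a).
\end{proof}

\subsection{Omitted proof from Section~\ref{sec:dynamic}}

\begin{proof}[Proof of Proposition~\ref{prop:dynamic}]
By \eqref{eq:recursion}, it suffices to evaluate $E_U$ at one symbol, where
$U=U_t$. If $U\in\cP_0$, then $E_U\equiv1$. Otherwise consider
\[
    f(x)=\sum_i(P_i-U_i/x)_+,\qquad g(x)=\sum_i(U_i/x-P_i)_+,\qquad x>0.
\]
Both functions are continuous, and both equal $\TV(U,P)>\epsilon_0$ at $x=1$.
Where positive, $f$ is strictly increasing and $g$ is strictly decreasing, and
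$f(0+)=g(\infty)=0$. So there are unique $a<1<b$ with $f(a)=g(b)=\epsilon_0$.

Let $E(i)$ be $U_i/P_i$ clipped to $[a,b]$. The vector $R=U/E$ arises from $P$ by
moving mass $\epsilon_0$ from symbols with $E=a$ to symbols with $E=b$. It
therefore lies in $\cP_0$ and maximizes the mean of $E$ over $\cP_0$, and this
maximum is $\sum_iR_iE(i)=1$. This is the first-order condition from the proof of
Lemma~\ref{lem:bet}, so convexity gives $E=E_U$. Moreover,
\[
    a=\frac{U(I)}{P(I)-\epsilon_0},\qquad b=\frac{U(J)}{P(J)+\epsilon_0},
\]
where $I=\{i:f(U_i/P_i)<\epsilon_0\}$ and $J=\{i:g(U_i/P_i)<\epsilon_0\}$.

Store the symbols in a red--black tree ordered by
$z_i=(N_i(t-1)+1)/P_i=(t+d-1)U_i/P_i$, breaking ties by index. Each node records
the sums of $P_i$ and $P_iz_i$ over its subtree. The tree takes $O(d)$ memory and
$O(d\log d)$ time to build. An observation changes one key, and the deletion and
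reinsertion cost $O(\log d)$ \citep[Chapter~14]{cormen2009introduction}.

During a descent from the root, we can maintain the two sums over the symbols
preceding the current node, and over those following it. At node $i$, they
determine $f(U_i/P_i)$ and $g(U_i/P_i)$ in constant time; tied symbols contribute
zero. The set $I$ is a prefix of the order and $J$ is a suffix, so one descent
each finds their sums, and hence $a$ and $b$. A descent to the value $t+d-1$
finds $f(1)=\TV(U,P)$, and is run first to decide whether $U\in\cP_0$.
\end{proof}

\section{The averaged process of Saha and Ramdas}
\label{app:average}

The proof of the main theorem is complete. For readers interested in the original
witness $\Mmix=(\MCK+\MF)/2$, we check that it also satisfies
Theorem~\ref{thm:main}, with (b) in its original form
\begin{equation}\label{eq:original}
    \E_S\tau_\alpha(\Mmix)\leq
    \frac{C_{P,\epsilon_0,d}}{\Gamma}\bigl[d+\log(1/\alpha)+\ell(\Gamma)\bigr],
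    \qquad\Gamma=\Gamma(S)\leq1.
\end{equation}
The tail estimate below condenses the argument of \citet{saha2026beyond}. It and
the comparison that follows it are the steps that \eqref{eq:process} makes
unnecessary.

The process is $\MF=\sum_jw_jW^{(j)}$. With $m=2^j$, let $\bar S$ be the
empirical law of the first $m$ observations, $\widehat A=\{i:\bar S_i>P_i\}$, and
$\widehat\Delta=(\TV(\bar S,P)-\epsilon_0)_+$. The account $W^{(j)}$ starts at
one and changes only in rounds $m<t\leq2m$, when it is multiplied by
\[
    \exp\bigl\{4\widehat\Delta\,
    (\one\{X_t\in\widehat A\}-P(\widehat A)-\epsilon_0)-2\widehat\Delta^2\bigr\}.
\]
Every null has $R(\widehat A)\leq P(\widehat A)+\epsilon_0$, so Hoeffding's lemma
makes $\MF$, and hence $\Mmix$, a test supermartingale.

\paragraph{Parts (a), (c) and (d).}
The proofs of (c) and (d) used only validity and $M\geq\MCK/2$, so they apply
unchanged. For (a), fix $m$ and let $w>0$ be half the smallest of the finitely
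many values of $\MCK_{m-1}$. Then $\Mmix_n\geq w\prod_{t=m}^nE_t(X_t)$ for
$n\geq m$. Apply Theorem~\ref{thm:late} with $B=\log(1/(\alpha w))$, let
$\alpha\downarrow0$, and then let $m\to\infty$. The lower bound is as before. The
same argument proves Wald optimality of $\MCK$ itself.

\paragraph{A tail estimate.}
Put $\Delta=\TV(S,P)-\epsilon_0$. Given $n\geq2$, choose $m=2^j$ with
$2m\leq n<4m$, and write $x=n\Delta^2$. By Hoeffding's inequality and a union
bound over events, the empirical laws of the first and second blocks of $m$
observations are both within $\Delta/10$ of $S$ in total variation, except with
probability $2^{d+1}e^{-m\Delta^2/50}\leq2^{d+1}e^{-x/200}$. In that case
$\widehat\Delta\geq0.9\Delta$ and
\[
    \log W_n^{(j)}
    \geq m\bigl[4\widehat\Delta(\widehat\Delta-0.2\Delta)-2\widehat\Delta^2\bigr]
    \geq0.9\,m\Delta^2\geq x/5.
\]
For $x\geq1$ we also have $j+2\leq\log_2(2n)\leq2x\log(e^e/\Delta^2)$, so
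$\log(1/w_j)\leq2\log(2x)+2\ell(\Delta^2)$. Let
$H=d+\log(1/\alpha)+\ell(\Delta^2)$. For a large absolute constant $C$, the
condition $x\geq CH$ thus ensures both $w_je^{x/5}/2\geq1/\alpha$ and
$2^{d+1}\leq e^{x/400}$, whence
$\Pp_S(\tau_\alpha(\Mmix)>n)\leq e^{-n\Delta^2/400}$. Summing over $n$ gives
$\E_S\tau_\alpha(\Mmix)\leq(CH+401)/\Delta^2$.

\paragraph{From $\Delta$ to $\Gamma$.}
To deduce \eqref{eq:original}, it suffices to show $\Gamma\leq C'\Delta^2$ for
some $C'=C'(P,\epsilon_0,d)\geq1$, since then also
$\ell(\Delta^2)\leq\ell(\Gamma)+\log(1+\log C')$. Let $p=\min_iP_i$, and let
$\eta$ be the smallest positive value of $P(A)-\epsilon_0$ over events $A$. If
$\Delta\geq\eta/2$, the bound $\Gamma\leq\KL(S\|P)\leq\log(1/p)$ is enough.

Otherwise set $\kappa=\min\{p,\eta/(2d)\}$ and $Z=\{i:S_i<\kappa\}$. Then
$P(Z)\leq S(Z)+\epsilon_0+\Delta<\epsilon_0+\eta$, which forces
$P(Z)\leq\epsilon_0$. Outside $Z$, the total deficit $\sum(P_i-S_i)_+$ is
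therefore at least $\Delta$, and the total excess $\sum(S_i-P_i)_+$ is
$\epsilon_0+\Delta$. Starting from $S$, transfer mass $\Delta$ from excess to
deficit symbols outside $Z$, with no coordinate crossing $P_i$. The result is a
null $R$ with $R_i\geq\kappa$ at every changed symbol. Hence
\[
    \Gamma\leq\KL(S\|R)\leq\sum_{i:R_i\neq S_i}\frac{(S_i-R_i)^2}{R_i}
    \leq\frac{2\Delta^2}{\kappa}.
\]

\end{document}
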